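\documentclass[aps,pre,amsmath,amssymb]{revtex4}

\begin{document}

\title{A dense set of phase transitions without global ordering in a homogeneous network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider site-bond percolation on Cayley graphs, in which all sites are equivalent and have the same finite degree. For any $0<a<b<1$ we construct one such network that is in a critical phase whenever the site and bond probabilities are at least $a$ and not both equal to one. Its largest cluster has a fractal exponent $0<\psi<1$, and its cluster size exponent is $1+1/\psi$. We prove that, for every site probability in $[a,1]$, the exponent $\psi$ jumps at a dense set of bond probabilities in $[a,b]$, while the order parameter stays zero. Transitions between critical phases were known as isolated points on hierarchical networks with unbounded degrees. Our result shows that they can occur in a regular network, with or without site dilution, and that every interval of a whole parameter range can contain infinitely many of them.
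\end{abstract}

\maketitle

Percolation on a small-world network need not pass directly from the nonpercolating to the percolating phase. In between there can be a \textit{critical phase}, where the largest cluster diverges with the number $N$ of sites but covers a vanishing fraction of them. This phase is known on nonamenable graphs \cite{BS,NH} and on hierarchical scale-free networks, where the renormalization group (RG) is exact \cite{RbA,BHN,HSN10}. It is described by the fractal exponent $\psi=\lim_{N\to\infty}\log_N S_{\max}$, where $S_{\max}$ is the mean size of the largest cluster.

Hasegawa, Sato, and Nemoto \cite{HSN} discovered that a transition can occur inside this regime. On the decorated (2,2)-flower with diluted sites, $\psi$ jumps between two values in $(0,1)$. They asked whether other network models behave in this way. Bianconi, Kryven, and Ziff \cite{BKZ} found one or several such intermediate transitions on random branching cell complexes. A jump of $\psi$ without a giant component also occurs for site percolation on the diamond lattice \cite{HWN}. All these networks are hierarchical and have unbounded degrees. Their transitions come from fixed points of an analytic RG map and are isolated.

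On homogeneous graphs, the counterpart of $\psi$ is the dimension of the limit set of a cluster. It varies continuously on certain hyperbolic tilings \cite{Lalley}. On the product of a tree and $\mathbb Z^D$, Hutchcroft and Pan \cite{HP} proved that it jumps to its full value at the point where the infinite cluster becomes unique. Infinitely many jumps have been found for the order parameter of competitive growth rules \cite{NTG}, but there the bonds are not independent.

In this paper we show that independent percolation on a single homogeneous network can have a dense set of transitions between critical phases. Sites are occupied with probability $p_s$ and bonds are open with probability $p$. For an infinite Cayley graph $G$, let $G_n$ be the subgraph formed by the $N$ sites within distance $n$ of a root. On $G_n$, let $S_{\rm root}$ be the mean size of the cluster of the root, and let $n_{\ge s}$ be the mean number per site of clusters with at least $s$ sites. We prove the following.

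\textit{For any $0<a<b<1$ there is a Cayley graph $G$ of finite degree with these properties.}
\begin{enumerate}
\item[(i)] \textit{For all $p,p_s\in[a,1]$ with $pp_s<1$, both $\log_N S_{\max}$ and $\log_N S_{\rm root}$ converge to a number $\psi(p,p_s)\in(0,1)$, which is strictly increasing in $p$.}
\item[(ii)] \textit{For the same parameters, $\lim_{s\to\infty}\log_s n_{\ge s}=-1/\psi$, where $n_{\ge s}$ stands for either its upper or its lower limit as $n\to\infty$.}
\item[(iii)] \textit{For every fixed $p_s\in[a,1]$, the values of $p$ at which $\psi$ jumps are dense in $[a,b]$.}
\end{enumerate}
By (i) and monotonicity, the order parameter $\lim S_{\max}/N$ vanishes unless $p=p_s=1$. Statement (ii) is the scaling relation $\tau=1+1/\psi$ \cite{NH,HSN10} in cumulative form, so $\tau$ jumps together with $\psi$. A monotone function has at most countably many jumps, so their number cannot be larger than in (iii).

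Several ingredients come from earlier work. We use trees of triangles and their RG map \cite{RbA,HSN,BKZ}, the product of a tree and a lattice \cite{GN}, and generating functions on free products \cite{Koz,CGM}. Long polygons make detours unlikely, a device that Huang and Tang \cite{HT} also use in a group construction. The new step is to fit infinitely many trees of triangles into one Cayley graph, and to spread their thresholds densely although each of them influences all the others.

We build the network in three stages. The first is an auxiliary complex $X$ of polygons. We call its polygons \textit{cells}, their directed sides \textit{links}, and their vertices \textit{corners}. Put $h=(1+b)/2$ and fix $\ell_0\ge2$ so large that
\begin{equation}
\sum_{\ell\ge\ell_0}\ell h^{\ell-1}\le h-b. \label{l0}
\end{equation}
The links have types $0$, $\ell$, and $(\ell,i)$, where $\ell\ge\ell_0$ and $1\le i\le\ell^2$. Only the $0$-links will become bonds. Each cell consists of a base link and a directed path from the tail of the base to its head. With $K=2^i$, the cell types are
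\begin{center}
\begin{tabular}{lll}
\hline
cell & base & path\\
\hline
$A_\ell$ & an $\ell$-link & $\ell$ links of type $0$\\
$B_{\ell,i}$ & an $(\ell,i)$-link\quad{} & three links of type $\ell$\\
$C_{\ell,i,j}$ $(1\le j\le K)$\quad{} & an $(\ell,i)$-link & two links of type $(\ell,i)$\\
\hline
\end{tabular}
\end{center}
Starting from one $0$-link $e_0$, we glue new cells along links, respecting directions and closing no cycle of cells. We continue until every link lies in exactly one cell for each pair (cell type, position in the cell) that has the type of this link. Thus a $0$-link lies in $\ell$ cells $A_\ell$ for each $\ell$. An $\ell$-link lies in one $A$ cell and $3\ell^2$ $B$ cells. An $(\ell,i)$-link lies in one $B$ cell and $3K$ $C$ cells.

The incidences between links and cells form a tree. This tree is the universal cover of the connected bipartite graph whose nodes are the link types and the cell types, and whose edges are the positions. Its covering group $\Gamma$ is a countable free group. It acts on $X$, freely and transitively on the links of each type.

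The two ends of any link are joined by a path of $0$-links, so the $0$-links connect all corners. In an $A$ cell the head of one $0$-link is the tail of the next, so $\Gamma$ is transitive on the corners. Let $o$ be the tail of $e_0$, let $\Lambda$ be its stabilizer, and choose $t\in\Gamma$ that moves $o$ to the head of $e_0$. The $0$-links then run from $go$ to $gto$, one for each $g\in\Gamma$. Since they connect all corners, $\Lambda$ and $t$ generate $\Gamma$.

The corners have infinite degree, and the second stage replaces them by infinite graphs of finite degree. The group $\Lambda$ is countable and free, so it embeds as a proper subgroup of the free group $F_2$ of rank two. Choose $w\in F_2\setminus\Lambda$ and form the amalgamated product
\begin{equation}
H=\Gamma*_\Lambda L,\qquad L=F_2\times\mathbb Z^D .
\end{equation}
We take $D$ so large that site-bond percolation on $\mathbb Z^D$ has an infinite cluster at $p=p_s=a$. This is possible because the site-bond process percolates whenever site percolation of density $pp_s$ does \cite{Ham}, and the site threshold tends to zero with growing $D$ \cite{Kes}. The standard generators of $L$, together with $\sigma=tw$, generate $H$. We also write $H$ for the resulting Cayley graph, whose degree is $\Delta=2D+6$.

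The corner $go$ corresponds to the coset $gL$. The $0$-link $ge_0$ corresponds to the bond from $g\in gL$ to $g\sigma\in gtL$. We identify these bonds with the $0$-links and call their end sites \textit{ports}. Deleting them splits $H$ into components, exactly one for each corner, which we call \textit{hubs}. To see this, recall that the left cosets of $\Gamma$ and $L$ form a tree in which $x\Gamma$ is adjacent to $xL$ \cite{Serre}. A bond from $x$ to $x\sigma$ joins two cosets of $L$ adjacent to $x\Gamma$, and every other bond stays in one coset of $L$. A path between two cosets adjacent to $\Gamma$ must therefore use a bond with $x\in\Gamma$.

The \textit{fiber} of a port $y$ is the lattice $y\mathbb Z^D$, which lies in the hub of $y$. Different ports have disjoint fibers, because $\Gamma\cap L=\Lambda\subset F_2$ and $w\notin\Lambda$.

In the third stage we take the free product of $H$ with $d$ groups of order two,
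\begin{equation}
G=H*\mathbb Z_2*\cdots*\mathbb Z_2,\qquad d>1+2\Delta/a^2 ,
\end{equation}
and add the $d$ involutions to the generators. The Cayley graph $G$ has degree $\Delta+d$. It is a tree of \textit{blocks}, each a copy of $H$, joined by single bonds that we call \textit{bridges}.

We first analyze percolation on $H$, with $p_s\in[a,1]$ fixed and $p\in[a,b]$. Call a port \textit{anchored} if it belongs to an infinite cluster of its own fiber. Ports are anchored independently, with probability at least $\theta>0$, where $\theta$ is the value at $p=p_s=a$. Almost surely, all anchored ports of a hub are connected inside that hub. Indeed, each copy of $\mathbb Z^D$ in a coset of $L$ has a unique infinite cluster \cite{BK}. By ergodicity, the infinite clusters of two adjacent copies are joined by infinitely many bonds, and some of these are open.

Let $e$ be a link with corners $u$ and $v$. Each cell containing $e$ starts a \textit{branch} $\beta$ at $e$, namely the part of $X$ reached from $e$ through this cell. The \textit{interior} of $\beta$ consists of its $0$-links other than $e$ and the hubs of its corners other than $u$ and $v$. We say that $\beta$ is \textit{crossed} if an open path through its interior joins a port at $u$ to a port at $v$, regardless of the states of these two ports. It is \textit{firmly crossed} if there is such a path with both end ports anchored.

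The probabilities $c_\beta$ and $f_\beta$ of these two events depend only on the type of the first cell and the position of $e$ in it. The fibers of the end ports lie outside the interior. Conditioning on the interior and selecting one crossing path therefore gives
\begin{equation}
\theta^2c_\beta\le f_\beta\le c_\beta. \label{cf}
\end{equation}
Different branches at $e$ involve disjoint interiors and disjoint fibers, so they are crossed, or firmly crossed, independently.

Now let $e'$ run over the other sides of the first cell of $\beta$. The branches at $e'$ that do not start with this cell are said to lie \textit{beyond} $e'$. The tree structure of $X$ gives two rules.
\begin{enumerate}
\item[(U)] If $\beta$ is crossed, then every $e'$ is an open $0$-link or has a crossed branch beyond it.
\item[(L)] If every $e'$ is an open $0$-link with both ports anchored, or has a firmly crossed branch beyond it, then $\beta$ is firmly crossed almost surely.
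\end{enumerate}
In (L) the paths are joined through the intermediate hubs. In each rule the events for different sides $e'$ are independent.

Rule (U) yields RG inequalities. Let $\alpha_\ell(p)$ be the crossing probability of the $A$ branch at an $\ell$-link. Restrict the crossings of each branch to the $0$-links in its first $k$ generations of cells. Let $R^{(k)}_0$, $R^{(k)}_\ell$, and $R^{(k)}_{\ell,i}$ be the sums of the restricted crossing probabilities over all branches at a link of the indicated type. They vanish for $k=0$, increase to the unrestricted sums $R$, and obey
\begin{align}
R_0^{(k+1)}&\le\sum_{\ell\ge\ell_0}\ell\,\bigl(p+R_0^{(k)}\bigr)^{\ell-1},\label{R0}\\
R_\ell^{(k+1)}&\le\alpha_\ell+3\ell^2\bigl(R_\ell^{(k)}\bigr)^2,\label{Rl}\\
R_{\ell,i}^{(k+1)}&\le\bigl(R_\ell^{(k)}\bigr)^3+3K\bigl(R_{\ell,i}^{(k)}\bigr)^2.\label{Rli}
\end{align}
Induction in Eq.~(\ref{R0}), using Eq.~(\ref{l0}), gives $p+R_0\le h$. The infinitely many detours around a $0$-link are thus under control, and rules (L) and (U) give
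\begin{equation}
(a\theta^2)^\ell\le\alpha_\ell(p)\le h^\ell. \label{alpha}
\end{equation}
Induction in Eqs.~(\ref{Rl}) and (\ref{Rli}) shows that
\begin{equation}
12\ell^2\alpha_\ell\le1\ \text{ and }\ 96K\alpha_\ell^3\le1
\quad\Longrightarrow\quad
R_\ell\le2\alpha_\ell\ \text{ and }\ R_{\ell,i}\le16\alpha_\ell^3<1. \label{sub}
\end{equation}

We cannot compute $\alpha_\ell$, since it depends on cells of all types. It is enough to know that it changes rapidly with $p$. Let $a<p_1<p_2<b$ and $\gamma=\ln p_1/\ln p_2>1$. For an increasing event that depends on finitely many bonds, the probability at $p^\gamma$ is at most the $\gamma$th power of the probability at $p$ (Theorem 2.38 of Ref.~\cite{Grim}). This extends to increasing unions of such events, and so to crossings with the site states fixed. The bound $h^\ell$ holds when all sites are occupied, and hence for any site states. Averaging over the sites, we obtain
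\begin{equation}
\alpha_\ell(p_1)\le h^{(\gamma-1)\ell}\,\alpha_\ell(p_2). \label{ratio}
\end{equation}

Rule (L) yields a gap in the possible crossing probabilities. Fix an $(\ell,i)$-link with $K\ge4/\theta^4$. Among its $3K$ $C$ branches, let $\beta_0$ have the largest $f_\beta$, and set
\begin{equation}
P=1-\prod_{\beta\ne\beta_0}(1-f_\beta),
\end{equation}
where the product includes the $B$ branch. Beyond a side of a $C$ cell there are branches of all these kinds except one $C$ kind. At least one of them is therefore firmly crossed with probability $P$ or more. By (L), every $C$ branch has $f_\beta\ge P^2$, and the $B$ branch has $f_B\ge(\theta^2\alpha_\ell)^3$. It follows that
\begin{equation}
P\ge1-(1-f_B)(1-P^2)^{m},\qquad m=3K-1. \label{flower}
\end{equation}
The right-hand side is the RG map of a flower with $m$ parallel paths, in which $f_B$ acts as the shortcut probability.

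This inequality has no solution in $[1/K,1)$. For $1/K\le P\le1/2$ we have $mP(1-P)>1$, so that
\[
1-(1-P^2)^m\ge\frac{mP^2}{1+mP^2}>P.
\]
For $1/2\le P<1$ we have $(1-P^2)^m\le2(3/4)^{m-1}(1-P)<1-P$. Hence only two cases remain.

If $P=1$, every $C$ branch is firmly crossed almost surely, and we call the link \textit{merged}. This property persists when $p$ increases. Since $P\ge f_B$,
\begin{equation}
K\alpha_\ell^3\ge\theta^{-6}\quad\Longrightarrow\quad\text{the link is merged}. \label{super}
\end{equation}

If the link is not merged, then $P<1/K$, and so $f_\beta<1/K$ for all $\beta\ne\beta_0$. To bound $f_{\beta_0}$, take a $C$ branch $\beta$ whose index $j$ differs from that of $\beta_0$. Both other sides of its first cell have a branch of the kind $\beta_0$ beyond them, so $f_{\beta_0}^2\le f_\beta<1/K$. By Eq.~(\ref{cf}), all $3K+1$ branches have $c_\beta\le K^{-1/2}\theta^{-2}\le1/2$. Therefore
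\begin{equation}
\text{the link is not merged}\quad\Longrightarrow\quad
{\rm Prob}(\text{no branch is crossed})\ge2^{-3K-1}. \label{gap}
\end{equation}

We now show that some link type merges in any given interval $[p_1,p_2]\subset(a,b)$. Take $\ell$ large, and let $i$ be the least integer with $2^i\alpha_\ell(p_2)^3\ge\theta^{-6}$. By Eq.~(\ref{alpha}), $i$ lies between two positive constants times $\ell$. Hence $1\le i\le\ell^2$, so this link type is present in $X$, and $K\ge4/\theta^4$. The link is merged at $p_2$ by Eq.~(\ref{super}). On the other hand, the minimality of $i$ and Eqs.~(\ref{alpha}) and (\ref{ratio}) give
\begin{equation}
96K\alpha_\ell(p_1)^3\le192\,\theta^{-6}h^{3(\gamma-1)\ell}\le1,
\qquad 12\ell^2\alpha_\ell(p_1)\le12\ell^2h^\ell\le1
\end{equation}
for large $\ell$. Equation (\ref{sub}) then gives $P\le R_{\ell,i}<1$, so the link is not merged at $p_1$. Thus there is a threshold $q\in[p_1,p_2]$, with unmerged values $p\le q$ and merged values $p'\ge q$ of $[p_1,p_2]$ arbitrarily close to it.

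The two-point function jumps at $q$. Let $\phi_p(x)$ be the probability that $x$ is connected in $H$ to the identity, given that the identity is occupied. Choose ports $y$ and $y'$ at the two corners of the link, and put $x_0=y^{-1}y'$. Couple the processes at $p$ and $p'$ monotonically. Consider the event that, at $p$, both ports are anchored and no branch at the link is crossed. By independence and Eq.~(\ref{gap}), its probability is at least $\delta=\theta^22^{-3K-1}$.

On this event $y$ and $y'$ are not connected at $p$, because an open path between their hubs would cross a branch. At $p'$ they are connected almost surely, because they are anchored and a branch is firmly crossed. Consequently
\begin{equation}
\phi_{p'}(x_0)-\phi_p(x_0)\ge\delta, \label{jump}
\end{equation}
however close $p$ and $p'$ are. This is a statement about the infinite graph, so the transition is not a boundary effect.

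We turn to the fractal exponent of $G$, for $p,p_s\in[a,1]$ with $pp_s<1$. The \textit{entry} of a block is its site nearest to the root. A site is \textit{below} an entry if it lies in the block of that entry or in a descendant block. An entry other than the root has $d-1$ bridges to child blocks, and every other site has $d$.

Start from an occupied entry other than the root, and give the weight $z^{\rm distance}$ to each child entry connected to it. The mean total weight is
\begin{equation}
M_p(z)=pp_sz\Bigl[d-1+d\sum_{x\in H\setminus\{1\}}\phi_p(x)z^{|x|}\Bigr], \label{M}
\end{equation}
where $|x|$ is the distance from the identity. The series converges for $z<1/\Delta$. At $z_0=1/(2\Delta)$ the sum is at most one, and our choice of $d$ gives $M_p(z_0)>1$. Hence $M_p(z)=1$ has a unique positive root $z_*(p)<z_0$, which is strictly decreasing in $p$. Let $z_1<z_*$ be the root for $p=p_s=1$. We shall show that
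\begin{equation}
\psi=\frac{\ln z_*}{\ln z_1}, \label{psi}
\end{equation}
which lies in $(0,1)$ and increases strictly with $p$.

We use the renewal theorem \cite{Feller} in the following form. Let $M$ be a power series with nonnegative coefficients, $M(0)=0$, and $M'(0)>0$, and let $M(\zeta)=1$ at a point $\zeta>0$ inside its disk of convergence. Then the $k$th coefficient of $1/(1-M)$ is asymptotic to ${\rm const}\times\zeta^{-k}$. Here and below, const denotes positive numbers independent of the distances and cluster sizes involved. For $p=p_s=1$, the entries are counted by their distance from the root by $(1+z)/[1-M(z)]$. The number of entries at distance $k$ is therefore of the order $z_1^{-k}$. Summing over the sites of each block shows that $N$ is of the order $z_1^{-n}$.

For a lower bound, allow in each block only the paths within distance $\rho$ of its entry. Equation (\ref{M}) becomes a polynomial, and its root $z_\rho$ decreases to $z_*$ as $\rho\to\infty$. Let $Z_r$ be the number of sites joined to an occupied entry by open paths that stay below it and within distance $r$ of it. The allowed paths to entries at distance $r-\rho$ are of this kind. The renewal theorem thus gives
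\begin{equation}
\langle Z_r\rangle\ge{\rm const}\times z_\rho^{-r}. \label{lower}
\end{equation}
The extra bridge of the root can only help, so $S_{\rm root}\ge{\rm const}\times z_\rho^{-n}$.

For an upper bound, fix $z\in(z_1,z_*)$. Let $V$ be the sum of $z^{\rm distance}$ over the sites that are below an occupied entry, other than the root, and are connected to it. Then
\[
V=V_0+\sum_j\omega_jV_j .
\]
Here $V_0\le2$ comes from the first block, the $\omega_j$ are the weights of the child entries reached, and the $V_j$ are independent copies of $V$. We have $\omega_j\le1$, $\sum_j\omega_j\le2d$, and $\langle\sum_j\omega_j\rangle=M_p(z)<1$.

In the expansion of $\langle V^k\rangle$, the terms $\omega_j^kV_j^k$ contribute at most $M_p(z)\langle V^k\rangle$. All other terms contain only lower moments, with total coefficient at most $(2+2d)^k$. We apply this to $V$ truncated after finitely many generations of blocks, and then remove the truncation. Induction on $k$ shows that all moments of $V$ are finite.

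For any entry $\xi$, let $Y_\xi$ be the same sum when the whole block of $\xi$, its bridges to child blocks, and the child entries are declared open and occupied. It is at most $2$ plus a combination of copies of $V$ with fixed weights of total at most $2d$. By Minkowski's inequality, each moment of $Y_\xi$ is bounded uniformly in $\xi$.

Every cluster of $G_n$ meets a unique block nearest to the root, its \textit{top block}. If the entry $\xi$ of this block is at distance $n-r$ from the root, then the clusters with this top block have total size at most $z^{-r}Y_\xi$. Hence, for every $k$,
\begin{equation}
S_{\rm root}\le S_{\max}\le z^{-n}\Bigl\langle\sum_{\xi\in G_n}Y_\xi^k\Bigr\rangle^{1/k}
\le{\rm const}\times z^{-n}N^{1/k}.
\end{equation}
Letting $k\to\infty$, $z\to z_*$, and $\rho\to\infty$ proves Eq.~(\ref{psi}) and statement (i).

The same estimates determine the cluster size distribution. The number of clusters with at least $s$ sites and with the top block of $\xi$ is an integer not exceeding $z^{-r}Y_\xi/s$. It is therefore bounded by the $k$th power of this quantity, for any $k\ge1$. There are at most ${\rm const}\times Nz_1^r$ entries at distance $n-r$. Put $r_0=\ln s/\ln(1/z)$. For $r\le r_0$ we use a $k$ with $z^k<z_1$, and for $r>r_0$ we use $k=1$. Both geometric sums are dominated by $r\simeq r_0$, so
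\begin{equation}
n_{\ge s}\le{\rm const}\times z_1^{r_0}={\rm const}\times s^{-\ln z_1/\ln z}. \label{up}
\end{equation}

Conversely, $Z_r\le z^{-r}V$. By Eq.~(\ref{lower}) and the Paley--Zygmund inequality, $Z_r\ge\langle Z_r\rangle/2$ with probability at least ${\rm const}\times(z/z_\rho)^{2r}$. We can choose $r=\ln s/\ln(1/z_\rho)+O(1)$ so that $\langle Z_r\rangle\ge2s$. An entry at distance $n-r\ge1$ is occupied and cut off from its parent block with probability $p_s(1-pp_s)>0$, independently of the other sites and the bonds below it. Different entries of this kind belong to different clusters. For $n>r$ we thus have
\begin{equation}
n_{\ge s}\ge{\rm const}\times z_1^r\,(z/z_\rho)^{2r}. \label{down}
\end{equation}
As $z$ and $z_\rho$ tend to $z_*$, the exponents of $s$ in Eqs.~(\ref{up}) and (\ref{down}) both tend to $-1/\psi$. This proves (ii).

It remains to transfer the jump from $\phi_p$ to $\psi$. Let $p<p'$ be as in Eq.~(\ref{jump}). Since $z_*(p)>z_1$, Eq.~(\ref{M}) gives
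\[
M_{p'}(z_*(p))\ge1+a^2d\,\delta\,z_1^{|x_0|+1}.
\]
On $[0,z_0]$ the derivative of $M_{p'}$ is at most $\kappa$, the finite value of $M'(z_0)$ for $p=p_s=1$. Therefore
\begin{equation}
z_*(p)-z_*(p')\ge a^2d\,\delta\,z_1^{|x_0|+1}/\kappa .
\end{equation}
The right-hand side stays fixed as $p$ and $p'$ approach $q$. By Eq.~(\ref{psi}), $\psi$ jumps at $q$. Since $[p_1,p_2]$ was an arbitrary subinterval of $(a,b)$, statement (iii) follows.

In summary, we have constructed a Cayley graph on which site-bond percolation has no global ordering, yet passes through a dense set of transitions between critical phases. At each of these transitions, infinite clusters in the hubs of one link type merge, and the two-point function, $\psi$, and $\tau$ all jump. This answers the question of Ref.~\cite{HSN} within the class of homogeneous networks of finite degree. On the decorated (2,2)-flower, the transition between critical phases needs site dilution and disappears below $p_s=3/4$. Here the transitions are present at $p_s=1$ and survive down to any prescribed site probability $a$.

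The network was designed for this purpose. Our argument does not give the exact positions of the jumps, and all but finitely many of them are smaller than any given size. We do not know whether the jumps on one Cayley graph can be dense all the way up to $p=1$, or whether a dense set of jumps is possible for a finitely presented group.

\end{document}
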